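\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}_{\!p}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sus}{\Sigma^{\infty}}
\newcommand{\sm}[1]{^{\wedge #1}}

\begin{document}
\title{A Finite Complex Whose Loop Space Has Uncountable Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a simply-connected finite CW complex. By a theorem of Wilkerson,
only finitely many homotopy types of finite type agree with $K$ at every
prime. We show that this finiteness is lost on passing to loop spaces.
There is a finite complex $K$, equivalent to a wedge of two spheres away
from the prime $5$, such that the Mislin genus of $\Omega K$ has the
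cardinality of the continuum. The same is true of every iterated loop space
of $K$, and of the loop space of a simply-connected closed manifold.
The members of the genus are distinguished by the quadratic characters of
determinants on loop space homology modulo torsion and on its Lie algebra
of primitives.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a nilpotent space of finite type. Its \emph{Mislin genus} $\G(X)$
is the set of homotopy types of nilpotent spaces $Y$ of finite type such that
$Y_{(\ell)}\simeq X_{(\ell)}$ for every prime $\ell$.
Wilkerson~\cite{wilkerson} proved that $\G(K)$ is finite whenever $K$ is a
simply-connected finite complex. Infinite complexes can behave very
differently: Rector~\cite{rector} found that the genus of $BS^{3}$ is
uncountable. See~\cite{mcgibbon:genus} for a survey.
The loop space $\Omega K$ lies between these cases, being an infinite complex
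that is specified by a finite amount of data. Must $\G(\Omega K)$ be finite?
We answer this question in the negative.

\begin{thm}\label{thm:main}
Let $p\equiv 1\pmod 4$ be prime. There is a simply-connected finite complex
$K$, equivalent away from $p$ to a wedge of two spheres, such that
$\G(\Omega K)$ has cardinality $2^{\aleph_{0}}$.
In fact, $\G(\Omega K)$ contains $2^{\aleph_{0}}$ spaces no two of which have
equivalent suspension spectra, or equivalent $j$-fold loop spaces for any
$j\geq 0$.
\end{thm}

The closest earlier work is Iriye's. McGibbon had asked whether $\Omega K$
always admits a rational equivalence to a product of spheres and loop spaces
of spheres (see~\cite{mcgibbon:phantom,iriye:00}).
Iriye constructed such a map when $K$ is a homogeneous space, and applied it to
phantom maps, spaces of the same $n$-type and genus sets~\cite{iriye:99}.
He then extended the construction to all finite complexes with finitely many
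non-zero rational homotopy groups~\cite{iriye:00}.
We know of no earlier example in which $\G(\Omega K)$ is infinite.

\begin{cor}
For every $j\geq 1$, the genus of the base-point component
$\Omega^{j}_{0}K$ has cardinality $2^{\aleph_{0}}$.
\end{cor}

\begin{proof}
The functor $\Omega^{j-1}_{0}$ commutes with localisation. It therefore
carries the spaces of Theorem~\ref{thm:main} into $\G(\Omega^{j}_{0}K)$,
and it keeps them distinct, since the proof of that theorem separates even the
simply-connected covers of their iterated loop spaces.
No genus is larger than $2^{\aleph_{0}}$, because every nilpotent space of
finite type is equivalent to a countable simplicial complex.
\end{proof}

Finiteness is not restored by counting only those members of the genus that
are loop spaces, nor by requiring the finite complex to be a manifold.

\begin{thm}\label{thm:loops}
The set $\G(\Omega(K\vee K))$ contains $2^{\aleph_{0}}$ homotopy types of
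loop spaces.
\end{thm}

\begin{thm}\label{thm:manifold}
There is a simply-connected, closed, smooth manifold $M$ such that
$\G(\Omega M)$ has cardinality $2^{\aleph_{0}}$.
\end{thm}

Following Zabrodsky~\cite{zabrodsky}, we tell members of a genus apart by
determinants. The difficulty is to find a single finite complex that restricts
the determinants of \emph{all} $p$-local self-equivalences of its loop space,
multiplicative or not, in \emph{infinitely many} degrees. We take
$K=\Sigma W$, where $W$ is supplied by the next theorem. Put
\[
 A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 B=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\begin{thm}\label{thm:rigid}
Let $p$ be an odd prime. There is a finite complex $W$, of even dimension $a$,
with the following properties.

(a) $W$ has exactly two $a$-cells, $H_{a}(W;\Z)=\Z^{2}$, and the other
reduced integral homology groups of $W$ are finite $p$-groups.

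(b) Suppose $0\leq k\leq l$, and let
$g:\Sigma^{(l-k)a}W\sm{k}\rightarrow W\sm{l}$ be a $p$-local stable map.
The homomorphism
$(\Fp^{2})^{\otimes k}\rightarrow(\Fp^{2})^{\otimes l}$ induced by $g$ on
$H_{la}(-;\Fp)$ is zero if $k<l$, and commutes with $A^{\otimes k}$ and
$B^{\otimes k}$ if $k=l$.
\end{thm}

For odd $k$ the involutions $A^{\otimes k}$ and $B^{\otimes k}$ anticommute,
and this forces determinants to be squares modulo $p$.
We deduce Theorems~\ref{thm:main} and~\ref{thm:loops} in
Section~\ref{sec:det}, and Theorem~\ref{thm:manifold} in
Section~\ref{sec:manifold}. The construction of $W$ does not depend on those
sections and is left to Section~\ref{sec:rigid}.
It makes essential use of torsion, and we do not decide whether
$\G(\Omega K)$ can be infinite when $H_{*}(K;\Z)$ is torsion-free.

\section{Review}\label{sec:review}

\subsection{Notation and conventions}

Spaces are pointed and have the homotopy type of CW complexes.
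Until Section~\ref{sec:rigid} we fix a prime $p\equiv 1\pmod 4$, and we write
$R=\Z_{(p)}$. Define a homomorphism
$\chi:\Q^{\times}\rightarrow\{\pm 1\}$ by letting $\chi(p^{i}u)$, for
$u\in R^{\times}$, be the Legendre symbol of $u$ modulo $p$.
Since $-1$ is a square modulo $p$, the character $\chi$ is trivial on the
units $\pm p^{i}$ of $\Z[1/p]$. Fix a positive integer $\lambda$, prime to
$p$, with $\chi(\lambda)=-1$.

The conclusions of Theorem~\ref{thm:rigid} are preserved when $W$ is replaced
by $\Sigma^{2}W$. This replacement raises $2a+2$ by four, and raises the
dimension of a Euclidean space containing a simplicial model by at most two.
We may therefore assume that $W$ is the suspension of a simply-connected
finite complex, and that $K=\Sigma W$ has an $(a+1)$-dimensional simplicial
model in $\mathbf{R}^{2a+2}$. By Theorem~\ref{thm:rigid}(a), the pinch map
$K\rightarrow S^{a+1}\vee S^{a+1}$ is an equivalence away from $p$.

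In stable statements we write $W$ for its suspension spectrum and $DW$ for the
Spanier-Whitehead dual. For a finite $p$-local spectrum $E$, let $FH(E)$ be
$H_{*}(E;R)$ modulo torsion. By the K\"unneth theorem $FH$ is a symmetric
monoidal functor, so it respects duals and the adjunctions that they define.
Set $V=H_{a}(W;R)=R^{2}$. The group $\Gamma$ generated by $A$ and $B$ acts on
$V$, on its dual $V^{\vee}$, and diagonally on tensor products of these.
Note that $AB=-BA$.

\begin{lem}\label{lem:square}
Let $f$ be an endomorphism of a finite-dimensional $\Fp$-vector space.
If $f$ commutes with two anticommuting involutions, then $\det f$ is a square.
\end{lem}

\begin{proof}
The two eigenspaces of the first involution are preserved by $f$.
The second involution interchanges them and conjugates one restriction of $f$
to the other.
\end{proof}

\subsection{Loop spaces of suspensions}\label{sec:james}

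Let $U$ be $W$ or $W\vee W$, and let $V_{U}=H_{a}(U;R)$, which is $V$ or
$V\oplus V$ as a $\Gamma$-module. The James splitting~\cite{james} identifies
$\sus(\Omega\Sigma U)_{+}$ with the tensor algebra
$\bigvee_{k\geq 0}U\sm{k}$. In particular,
$H_{ka}(\Omega\Sigma U;\Q)=V_{U}^{\otimes k}\otimes\Q$.

Let $\beta_{k}$ be the endomorphism of $V_{U}^{\otimes k}$ given by
\[
 \beta_{k}(v_{1}\otimes\cdots\otimes v_{k})
 =[\cdots[[v_{1},v_{2}],v_{3}],\ldots,v_{k}],
\]
and let $\Lambda_{k}$ be its image. No signs appear, because $a$ is even.
By the Milnor-Moore theorem~\cite{milnor-moore}, the Hurewicz map identifies
$\pi_{ka}(\Omega\Sigma U)\otimes\Q$ with $\Lambda_{k}\otimes\Q$, which is
non-zero for all $k\geq 1$. The Dynkin-Specht-Wever
formula~\cite{reutenauer} says that $\beta_{k}$ is multiplication by $k$ on
$\Lambda_{k}$. Thus, if $p\nmid k$, then $\beta_{k}/k$ is a
$\Gamma$-equivariant projection of $V_{U}^{\otimes k}$ onto $\Lambda_{k}$.

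Write $Q=\Omega^{\infty}\sus$. The iterated Samelson product and the adjoint
of the $k$th James projection are maps
\begin{equation}\label{eq:samelson}
 U\sm{k}\xrightarrow{w_{k}}\Omega\Sigma U\xrightarrow{r_{k}}Q(U\sm{k}).
\end{equation}
On $\pi_{ka}\otimes\Q$ they induce, respectively, $\beta_{k}$ and the inclusion
of $\Lambda_{k}\otimes\Q$ in $V_{U}^{\otimes k}\otimes\Q$.
This pair of maps is a standard tool for decomposing loop
suspensions; see~\cite{wu}.

\subsection{Mixing of localisations}

Let $X$ be simply-connected and of finite type, and let $\varphi$ be a
self-equivalence of its rationalisation $X_{\Q}$. Define $X^{\varphi}$ to be
the homotopy pullback of
\[
 X_{(p)}\longrightarrow X_{\Q}\xleftarrow{\ \varphi\ }X_{\Q}
 \longleftarrow X[1/p].
\]
This is Zabrodsky's mixing construction; see~\cite{hmr}.
For $j\geq 0$, let $T_{j}X=\Omega^{j}(X\langle j+1\rangle)$ be the
simply-connected cover of $\Omega^{j}_{0}X$.

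\begin{lem}\label{lem:mix}
(a) $X^{\varphi}$ is simply-connected and belongs to $\G(X)$.

(b) If $\sus X^{\varphi}\simeq\sus X^{\psi}$, then there is a self-equivalence
$f$ of $\sus X_{(p)}$ such that, on each rational homology group of $X$,
\begin{equation}\label{eq:chi}
 \chi(\det\psi_{*})=\chi(\det f_{*})\,\chi(\det\varphi_{*}).
\end{equation}

(c) If $T_{j}X^{\varphi}\simeq T_{j}X^{\psi}$, then there is a
self-equivalence $f$ of $T_{j}X_{(p)}$ such that~\eqref{eq:chi} holds on
$\pi_{i}(X)\otimes\Q$ for each $i>j+1$.
\end{lem}

\begin{proof}
(a) The two maps in the pullback diagram have as their images in
$\pi_{i}(X)\otimes\Q$ a full $R$-lattice and a full $\Z[1/p]$-lattice.
The quotient by the first is $p$-primary torsion, and the quotient by the
second is torsion prime to $p$. Their sum is therefore everything.
The Mayer-Vietoris sequence now shows that $\pi_{i}(X^{\varphi})$ is the
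pullback of the homotopy groups. It is an extension of the intersection of the
two lattices by the finite torsion subgroup of $\pi_{i}(X)$.
Clearing the denominators of $\varphi_{*}$ shows that a non-zero multiple of
this intersection lies in the image of $\pi_{i}(X)$.
Hence $\pi_{i}(X^{\varphi})$ is finitely generated.
Since localisation is exact, the projections of $X^{\varphi}$ to $X_{(p)}$ and
$X[1/p]$ are localisations at $p$ and away from $p$.

(b), (c) The functors $\sus$ and $T_{j}$ commute with localisation.
Localising the given equivalence at $p$ and away from $p$ thus yields
self-equivalences $f$ and $f'$ of the two localisations of $\sus X$, or of
$T_{j}X$. On rational homology, or rational homotopy, they satisfy
$f_{*}\varphi_{*}=\psi_{*}f'_{*}$.
In each degree $f'_{*}$ comes from an automorphism of a finitely generated
$\Z[1/p]$-module, so $\chi(\det f'_{*})=1$.
\end{proof}

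\section{Determinants of self-equivalences}\label{sec:det}

Here we show that the factor $\chi(\det f_{*})$ in~\eqref{eq:chi} is trivial in
infinitely many degrees, first for homology and then for homotopy.
Theorems~\ref{thm:main} and~\ref{thm:loops} will follow.

Set $W^{*}=\Sigma^{2a}DW$, so that $FH(W^{*}_{(p)})$ is $V^{\vee}$ in degree
$a$. We say that a $p$-local spectrum has \emph{weight} $k$ if it is a retract
of a finite wedge of spectra of the form
\[
 E_{i,j}=(W\sm{i}\wedge(W^{*})\sm{j})_{(p)},\qquad i+j=k.
\]
Its rational homology is then concentrated in degree $ka$.
Weights add under smash products.

\begin{lem}\label{lem:weight}
If $Z$ has odd weight and $f$ is a self-map of $Z$, then the determinant of
$f$ on $FH(Z)$ is a square modulo $p$.
\end{lem}

\begin{proof}
Let $k$ be the weight. Extending $f$ by the identity of a complementary
summand, we may suppose that $Z$ is a finite wedge of the $E_{i,j}$.
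A component $E_{i,j}\rightarrow E_{i',j'}$ of $f$ is adjoint to a $p$-local
stable map
\[
 \Sigma^{2a(j-j')}W\sm{(i+j')}\longrightarrow W\sm{(i'+j)},
\]
and $(i'+j)-(i+j')=2(j-j')=2(i'-i)$.
Under $FH$ this adjunction becomes a $\Gamma$-equivariant isomorphism between
modules of homomorphisms. By Theorem~\ref{thm:rigid}(b), the map that the
component induces on $FH\otimes\Fp$ is zero if $i<i'$ and is
$\Gamma$-equivariant if $i=i'$.

Group the summands of $Z$ according to the value of $i$. The matrix of $f$ on
$FH(Z)\otimes\Fp$ is then block triangular, with $\Gamma$-equivariant diagonal
blocks. Since $k$ is odd, $A$ and $B$ act on
$V^{\otimes i}\otimes(V^{\vee})^{\otimes j}$ as anticommuting involutions.
Apply Lemma~\ref{lem:square} to each diagonal block.
\end{proof}

\begin{prop}\label{prop:stable}
Let $X$ be a simply-connected loop space of finite type, with
$\sus X_{(p)}\simeq\bigvee_{k\geq 1}Z_{k}$, where $Z_{k}$ has weight $k$.
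Fix an odd integer $k$. Let $\varphi$ and $\psi$ be self-equivalences of
$X_{\Q}$ that agree on homotopy groups below degree $ka$, and suppose that
$\chi(\det\varphi_{*})\neq\chi(\det\psi_{*})$ on $\pi_{ka}$.
Then $\sus X^{\varphi}\not\simeq\sus X^{\psi}$.
\end{prop}

\begin{proof}
The algebra $H^{*}(X;\Q)$ is free commutative, and its indecomposables are
naturally dual to $\pi_{*}(X)\otimes\Q$. Filter it by powers of the
augmentation ideal. One sees that the determinant of a self-equivalence on
$H_{ka}(X;\Q)$ is its determinant on $\pi_{ka}(X)\otimes\Q$, multiplied by a
factor that depends only on its action on the lower homotopy groups.
So $\chi(\det\varphi_{*})\neq\chi(\det\psi_{*})$ on $H_{ka}(X;\Q)$ as well.

On the other hand, let $f$ be any self-equivalence of $\sus X_{(p)}$.
Its determinant on $H_{ka}(X;\Q)$ is a unit of $R$, and equals the determinant
of its component $Z_{k}\rightarrow Z_{k}$. By Lemma~\ref{lem:weight},
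$\chi(\det f_{*})=1$. Lemma~\ref{lem:mix}(b) completes the proof.
\end{proof}

\begin{prop}\label{prop:unstable}
Let $X=\Omega\Sigma U$, where $U$ is $W$ or $W\vee W$, and let $f$ be a
self-equivalence of $T_{j}X_{(p)}$. If $k>j+1$ is prime to $2p$, then
$\chi(\det f_{*})=1$ on $\pi_{ka}(X)\otimes\Q$.
\end{prop}

\begin{proof}
The complex $U\sm{k}$ is $(j+1)$-connected, so $w_{k}$ lifts to
$X\langle j+1\rangle$. Moreover $U\sm{k}=\Sigma^{j}U'$ for a simply-connected
finite complex $U'$. Taking the adjoint of the lift and looping $r_{k}$, we
form the composite
\[
 U'\longrightarrow T_{j}X_{(p)}\xrightarrow{\ f\ }T_{j}X_{(p)}
 \longrightarrow\Omega^{j}Q(U\sm{k})_{(p)}\simeq Q(U')_{(p)}.
\]
It determines a $p$-local stable self-map of $U'$ and hence, after $j$
suspensions, a $p$-local stable self-map $g$ of $U\sm{k}$.
By the description of~\eqref{eq:samelson}, we have $g_{*}=f_{*}\circ\beta_{k}$
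on $V_{U}^{\otimes k}\otimes\Q$.

Now $g_{*}$ preserves $H_{ka}(U\sm{k};R)=V_{U}^{\otimes k}$, and $\Lambda_{k}$
is a direct summand of that module. On $\Lambda_{k}$ we have
$f_{*}=g_{*}/k$, so
\[
 f_{*}(\Lambda_{k})\subset V_{U}^{\otimes k}\cap(\Lambda_{k}\otimes\Q)
 =\Lambda_{k}.
\]
As $U\sm{k}$ is a wedge of copies of $W\sm{k}$, Theorem~\ref{thm:rigid}(b)
shows that $g_{*}$ is $\Gamma$-equivariant modulo $p$. So, therefore, is the
action of $f_{*}$ on $\Lambda_{k}\otimes\Fp$.
Since $k$ is odd, Lemma~\ref{lem:square} implies that $\det f_{*}$ is a square
modulo $p$. It is a unit of $R$ because $f$ is an equivalence.
\end{proof}

Let $\mathcal{P}$ be the set of primes other than $2$ and $p$.
A family of self-equivalences $\varphi_{S}$ of $X_{\Q}$, indexed by the subsets
$S\subset\mathcal{P}$, will be called \emph{separating} if the following hold
for every $k\in\mathcal{P}$:
\begin{enumerate}
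\item the determinant of $\varphi_{S}$ on $\pi_{ka}$ is $\lambda$ if $k\in S$,
and is $1$ otherwise;
\item the action of $\varphi_{S}$ on homotopy groups below degree $ka$ depends
only on the elements of $S$ that are less than $k$.
\end{enumerate}
Suppose that $X$ satisfies the hypotheses of Proposition~\ref{prop:stable} and
that $S\neq S'$. Apply the proposition with $k$ the least element of the
symmetric difference of $S$ and $S'$. For a separating family, we obtain
\begin{equation}\label{eq:distinct}
 \sus X^{\varphi_{S}}\not\simeq\sus X^{\varphi_{S'}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=\Omega K$. The James splitting shows that
Proposition~\ref{prop:stable} applies to $X$.
The space $X_{\Q}$ is the product of the Eilenberg-Mac~Lane spaces
$K(\Lambda_{k}\otimes\Q,ka)$, $k\geq 1$. For each $k\in\mathcal{P}$, choose an
automorphism of $\Lambda_{k}\otimes\Q$ with determinant $\lambda$.
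Let $\varphi_{S}$ act by this automorphism on the $k$th factor if $k\in S$, and
by the identity on all other factors. This family is separating.
By Lemma~\ref{lem:mix}(a) and~\eqref{eq:distinct}, the spaces $X^{\varphi_{S}}$
are stably distinct members of $\G(X)$.

If $T_{j}X^{\varphi_{S}}\simeq T_{j}X^{\varphi_{S'}}$, then
Lemma~\ref{lem:mix}(c) and Proposition~\ref{prop:unstable} show that $S$ and
$S'$ contain the same primes $k>j+1$. Call two subsets of $\mathcal{P}$
equivalent if their symmetric difference is finite. Each equivalence class is
countable, so there are $2^{\aleph_{0}}$ classes. Choosing one $S$ from each
class gives the required spaces. Finally,
$|\G(X)|\leq 2^{\aleph_{0}}$, since there are only $2^{\aleph_{0}}$ countable
simplicial complexes up to isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Let $X=\Omega(K\vee K)$. Again Proposition~\ref{prop:stable} applies.
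The Hilton-Milnor theorem~\cite[Chapter XI]{whitehead} gives an equivalence of
spaces $X\simeq\Omega P$, where
\[
 P=\prod_{w}\Sigma W\sm{|w|},
\]
$w$ runs through the basic products in two letters, and $|w|$ is the length
of $w$. The factor indexed by $w$ is rationally a wedge of spheres of dimension
$|w|a+1$. Its rational homotopy lies in the degrees $i|w|a+1$, $i\geq 1$.

For each $k\in\mathcal{P}$, choose one factor with $|w|=k$. Take the
self-equivalence of its rationalisation that has degree $\lambda$ on one sphere
and is the identity on the others. Let $\theta_{S}:P_{\Q}\rightarrow P_{\Q}$ be
the product of these maps, for $k\in S$, with the identity of the remaining
factors. If $k$ is prime, only the factors with $|w|=1$ or $|w|=k$ contribute
to $\pi_{ka+1}(P)\otimes\Q$. It follows that the maps
$\varphi_{S}=\Omega\theta_{S}$ form a separating family.
The spaces $X^{\varphi_{S}}\simeq\Omega(P^{\theta_{S}})$ are loop spaces in
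$\G(X)$, and they are distinct by~\eqref{eq:distinct}.
\end{proof}

\begin{ex}
The parity of $k$ matters. The $\lambda$th power map of $\Omega K_{(p)}$ is a
self-equivalence, and it multiplies every homotopy group by $\lambda$.
Since $\pi_{2a}(\Omega K)\otimes\Q$ is one-dimensional, its determinant there
is the non-residue $\lambda$. For $k=1,3,5,7$, the dimensions of
$\pi_{ka}(\Omega K)\otimes\Q$ are $2,2,6,18$, and its determinants are squares.
\end{ex}

\section{A closed manifold}\label{sec:manifold}

Let $N\subset\mathbf{R}^{2a+2}$ be a smooth, compact regular neighbourhood of
the simplicial model of $K$, and let $\Phi$ be the homotopy fibre of
$\partial N\rightarrow N\simeq K$. By general position the pair
$(N,\partial N)$ is $a$-connected, so $\Phi$ and $\partial N$ are
simply-connected. Up to suspension, $\sus\Phi$ is the dualising spectrum of
$\Omega K$ studied by Klein~\cite{klein}. We need its $p$-local type.

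\begin{lem}\label{lem:fibre}
$\sus\Phi_{(p)}\simeq\bigvee_{k\geq 1}C_{k}$, where $C_{k}$ has weight $k$.
\end{lem}

\begin{proof}
We use Poincar\'e duality with coefficients in a parametrised
spectrum~\cite{klein,may-sigurdsson}. For a compact framed $n$-manifold $N$, it
says that the homology spectrum of $(N,\partial N)$ is the $n$-fold suspension
of the spectrum of sections over $N$.

Take as coefficients the fibrewise suspension spectrum of the path fibration,
with a disjoint section added. Its fibre is
\[
 E=\sus(\Omega K)_{+}\simeq\bigvee_{i\geq 0}W\sm{i}.
\]
The homology spectra of $N$ and $\partial N$ are $S^{0}$ and $\sus\Phi_{+}$, so
that of the pair is $\Sigma\sus\Phi$. To compute the sections, write
$K=\Sigma W$ as a union of two cones. The spectrum of sections is then the
fibre of the map $\mu:E\rightarrow E\wedge DW$ adjoint to multiplication
$E\wedge W\rightarrow E$ by the generators of the tensor algebra.
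With $n=2a+2$, duality gives
\[
 \sus\Phi\simeq\Sigma^{2a}\operatorname{cofibre}(\mu).
\]

The map $\mu$ is the wedge of the maps
$1\wedge\eta:W\sm{i}\rightarrow W\sm{(i+1)}\wedge DW$, $i\geq 0$, where
$\eta:S^{0}\rightarrow W\wedge DW$ is the coevaluation.
Following $\eta$ by the evaluation gives the reduced Euler characteristic of
$W$, which is $2$. Hence $\eta$ is split injective at $p$.
The $p$-local cofibre of $\mu$ is therefore a wedge, over $i\geq 0$, of
retracts of $(W\sm{i}\wedge DW)_{(p)}$. After $2a$ suspensions, the $i$th term
has weight $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Let $M=N\cup_{\partial N}N$ be the double of $N$. It is a simply-connected,
closed, smooth manifold. The folding map $M\rightarrow N$ has a section.
Its homotopy fibre is the homotopy pushout of
$*\leftarrow\Phi\rightarrow *$, that is, $\Sigma\Phi$.
Consequently $\Omega M\simeq\Omega K\times\Omega\Sigma\Phi$, which is
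simply-connected, and the James splitting gives
\[
 \sus(\Omega M)_{+}\simeq\bigvee_{i,j\geq 0}W\sm{i}\wedge\sus\Phi\sm{j}.
\]
Localise at $p$ and substitute the decomposition of Lemma~\ref{lem:fibre}.
There are finitely many summands of each weight, so $X=\Omega M$ satisfies the
hypotheses of Proposition~\ref{prop:stable}.

The space $X_{\Q}$ is a product of Eilenberg-Mac~Lane spaces, and
$\pi_{ka}(X_{\Q})\neq 0$ for all $k\geq 1$ because $K$ is a retract of $M$.
We can thus define a separating family as in the proof of
Theorem~\ref{thm:main}. Lemma~\ref{lem:mix}(a) and~\eqref{eq:distinct} provide
$2^{\aleph_{0}}$ members of $\G(\Omega M)$.
\end{proof}

\section{A complex with rigid smash powers}\label{sec:rigid}

It remains to prove Theorem~\ref{thm:rigid}. In this section $p$ is any odd
prime, and (co)homology is reduced and has coefficients in $\Fp$ unless stated
otherwise. We restrict the endomorphisms of a vector space by marking subspaces
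in it, a device familiar from representation theory~\cite{brenner}. Here the
marking is done by Steenrod operations, in such a way that it passes to all
smash powers.

For $t\geq 1$ and $e\geq 0$, let $P_{t}(e)$ be the Milnor basis element dual to
$\xi_{t}^{e}$. It has degree $2e(p^{t}-1)$. By~\cite{milnor}, the total
operation $\sum_{e}P_{t}(e)z^{e}$ is multiplicative. On the standard generators
$x\in H^{1}$ and $y\in H^{2}$ of the cohomology of a lens space, it is given by
\begin{equation}\label{eq:milnor}
 x\longmapsto x,\qquad y\longmapsto y+y^{p^{t}}z.
\end{equation}
For a finite spectrum $E$, transposition gives a natural linear map
$\theta_{t}:H_{*}(E)\rightarrow H_{*}(E)[z]$. It commutes with suspension, is
multiplicative for smash products, and has the identity as its constant term.
Let $\delta_{t}(u)$ be the degree of the polynomial $\theta_{t}(u)$, with
$\delta_{t}(0)=-\infty$. Then $\delta_{t}(u)\geq 0$ for $u\neq 0$, and
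\begin{equation}\label{eq:delta}
 \delta_{t}(u\otimes u')=\delta_{t}(u)+\delta_{t}(u'),\qquad
 \delta_{t}(g_{*}u)\leq\delta_{t}(u)
\end{equation}
for every $p$-local stable map $g$.

\begin{lem}\label{lem:lens}
There are simply-connected finite complexes $Y_{1},\ldots,Y_{4}$, of the same
even dimension $a$, such that:

(a) $Y_{s}$ has a single $a$-cell, $H_{a}(Y_{s};\Z)=\Z$, and the other reduced
integral homology groups of $Y_{s}$ are finite $p$-groups;

(b) the top classes $y_{s}\in H_{a}(Y_{s})$ satisfy
$\delta_{t}(y_{t})>\delta_{t}(y_{s})$ whenever $s,t\in\{1,2,3,4\}$ are distinct.
\end{lem}

\begin{proof}
Let $L_{s}$ be the lens space $S^{2p^{s}+1}/(\Z/p)$, with its usual cell
structure. Its fundamental class $[L_{s}]$ is dual to $xy^{p^{s}}$.
By~\eqref{eq:milnor}, $P_{s}(1)(xy)=xy^{p^{s}}$, so $\delta_{s}[L_{s}]\geq 1$.
For $t>s$ we have $\delta_{t}[L_{s}]=0$, for dimensional reasons.

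Put $n_{4}=1$. For $t=3,2,1$ in turn, choose an integer $n_{t}$ greater than
all of the numbers $n_{s}\,\delta_{t}[L_{s}]$ with $t<s\leq 4$.
Let $a$ be an even integer exceeding the dimension of each $L_{s}\sm{n_{s}}$,
and let $Y_{s}$ be the iterated suspension of $L_{s}\sm{n_{s}}$ that has
dimension $a$. The K\"unneth theorem gives (a). By~\eqref{eq:delta},
$\delta_{t}(y_{s})=n_{s}\,\delta_{t}[L_{s}]$. This is at least $n_{t}$ if
$s=t$, and is less than $n_{t}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Write $Y_{s}=Y'_{s}\cup_{\alpha_{s}}e^{a}$, where $Y'_{s}$ is the
$(a-1)$-skeleton. The top cell is an integral cycle, so $\alpha_{s}$ has zero
Hurewicz image, and $Y'_{s}$ has the same homology as $Y_{s}$ below degree $a$.

Let $e_{1},e_{2}$ be the standard basis of $\Z^{2}$, and consider the four
linear forms
\[
 \sigma_{1}=e_{1}^{*},\qquad \sigma_{2}=e_{2}^{*},\qquad
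 \sigma_{3}=e_{1}^{*}+e_{2}^{*},\qquad \sigma_{4}=e_{1}^{*}-e_{2}^{*}.
\]
Form $W$ from $Y'_{1}\vee\cdots\vee Y'_{4}$ by attaching two $a$-cells, the
$i$th along $\sum_{s}\sigma_{s}(e_{i})\alpha_{s}$. Both cells are integral
cycles, and we identify their classes with $e_{1}$ and $e_{2}$.
This proves (a).

We next compute $\delta_{t}$ on $H_{a}(W)=\Fp^{2}$. The projection of the wedge
onto $Y'_{s}$ extends to a map $W\rightarrow Y_{s}$ of degree
$\sigma_{s}(e_{i})$ on the $i$th top cell. Together, these four maps induce a
homomorphism $H_{*}(W)\rightarrow\bigoplus_{s}H_{*}(Y_{s})$ that is bijective
below degree $a$ and injective in degree $a$. It commutes with $\theta_{t}$,
and so
\[
 \delta_{t}(v)=\max\{\delta_{t}(y_{s})\mid\sigma_{s}(v)\neq 0\}
 \qquad\text{for } 0\neq v\in H_{a}(W).
\]

Fix $t\in\{1,2,3,4\}$, and let $v_{0},v_{1}$ be a basis of $H_{a}(W)$ with
$\sigma_{t}(v_{0})=0$. Put $b=\delta_{t}(v_{0})$ and
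$c=\delta_{t}(v_{1})-b$. Then $b\geq 0$, and $c>0$ by
Lemma~\ref{lem:lens}(b). For non-zero
$u\in H_{ka}(W\sm{k})=H_{a}(W)^{\otimes k}$, expand $u$ in tensor monomials in
$v_{0}$ and $v_{1}$. Let $\nu_{t}(u)$ be the largest number of factors $v_{1}$
in a monomial that occurs. We claim that
\begin{equation}\label{eq:nu}
 \delta_{t}(u)=kb+c\,\nu_{t}(u).
\end{equation}
For a single monomial this follows from~\eqref{eq:delta}. The leading
coefficients of $\theta_{t}(v_{0})$ and $\theta_{t}(v_{1})$ lie in different
degrees of $H_{*}(W)$, and so are linearly independent. Their $2^{k}$ tensor
products are then linearly independent in $H_{*}(W)^{\otimes k}$. These are the
leading coefficients that arise from the monomials, so no cancellation of
leading terms is possible, and~\eqref{eq:nu} holds in general.

Now let $g:\Sigma^{(l-k)a}W\sm{k}\rightarrow W\sm{l}$ be as in (b).
Since $l\geq k$, $b\geq 0$ and $c>0$, formulas~\eqref{eq:delta}
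and~\eqref{eq:nu} imply that
\begin{equation}\label{eq:monotone}
 \nu_{t}(g_{*}u)\leq\nu_{t}(u)\qquad\text{whenever } g_{*}u\neq 0.
\end{equation}
Take $(v_{0},v_{1})=(e_{2},e_{1})$ for $t=1$, and
$(v_{0},v_{1})=(e_{1},e_{2})$ for $t=2$. Let $u$ be a monomial with $i$ factors
$e_{1}$ and $k-i$ factors $e_{2}$. By~\eqref{eq:monotone}, any monomial that
occurs in $g_{*}u$ has at most $i$ factors $e_{1}$ and at most $k-i$ factors
$e_{2}$. Yet it has $l$ factors in all. If $k<l$, it follows that $g_{*}u=0$.
If $k=l$, it follows that $g_{*}$ preserves the number of factors of each kind,
and therefore commutes with $A^{\otimes k}$.

Finally, the kernels of $\sigma_{3}$ and $\sigma_{4}$ are spanned by
$e_{1}-e_{2}$ and $e_{1}+e_{2}$. Since $p$ is odd, these form a basis of
eigenvectors for $B$. The same argument, applied in this basis with $t=3$ and
$t=4$, shows that $g_{*}$ commutes with $B^{\otimes k}$ when $k=l$.
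\end{proof}

\end{document}
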